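\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Or}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Moduli spaces of points on spheres]{Coformality and rational cohomology of moduli spaces of points on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the ordinary and the compactly supported rational cohomology of the moduli space of $\ell$ points on $S^n$ up to M\"obius transformations, for all $\ell$ and all $n\ge3$, as a representation of the symmetric group. These spaces are formal and coformal, with free homotopy Lie algebra. We also prove that the Leray spectral sequence for their quartet compactification collapses at the $E_2$ page for every $n\ge2$. This gives its Betti numbers in the case $n\equiv1\pmod 4$, left open by Botvinnik and Suciu.
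\end{abstract}

\maketitle

\section{Introduction}

A \emph{marked sphere} is an ordered configuration of $\ell\ge4$ distinct points on the round sphere $S^n$. Two marked spheres are isomorphic if a M\"obius transformation, possibly reversing orientation, carries one to the other. The isomorphism classes form the moduli space
$$\M_\ell(S^n):=\Conf_\ell(S^n)/\text{M\"ob}(S^n),$$
on which the symmetric group $\Sigma_\ell$ acts. Moving the last three points to $0$, $e_1$ and $\infty$ gives
\begin{equation}\label{E:slice}
\M_\ell(S^n)=C_n/\Or(n-1),\qquad C_n:=\Conf_{\ell-3}(\R^n\setminus\{0,e_1\}).
\end{equation}
In particular $\M_\ell(S^1)=C_1=M_{0,\ell}(\R)$ is a disjoint union of open cells, and $\M_\ell(S^2)$ is the quotient of $C_2=M_{0,\ell}(\C)$ by complex conjugation. The cohomology of these two spaces is classical (see \cite{Get} for the action of $\Sigma_\ell$ when $n=2$). For $n\ge3$ the isotropy groups in \eqref{E:slice} can have positive dimension, so the rational cohomology of the quotient is no longer the equivariant cohomology of $C_n$.

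The spaces with $n\geq 3$ were studied by Botvinnik and Suciu \cite{BS}. They prove that $\M_\ell(S^n)$ is contractible for $n\ge\ell-2$, and they compute its compactly supported rational cohomology for $n\ge\ell-4$ and for $(\ell,n)=(8,3)$. In the other cases they find the Euler characteristic and leave the cohomology open, beginning with $\M_9(S^3)$ and $\M_9(S^4)$. Our first goal is to treat all cases.

All (co)homology will have rational coefficients. Write
$$n=\nu+2r\quad\text{with }\nu\in\{1,2\},\qquad\text{and}\qquad d=\ell-3.$$
The answer is stated in terms of a filtration on the cohomology of $\M_\ell(S^\nu)$. For $1\le i<j\le\ell-1$, let $g_{ij}\colon C_n\to S^{n-1}$ be the direction from the $i$-th point to the $j$-th. Let $\omega\in H^{\nu-1}(S^{\nu-1})$ be the sign function if $\nu=1$ and a generator if $\nu=2$. Let $V_k\subset H^*(C_\nu)$ be spanned by the products of at most $k$ of the classes $g_{ij}^*\omega$, with $V_k=0$ for $k<0$. This is the Varchenko--Gelfand filtration \cite{VG} when $\nu=1$, and $V_k=H^{\le k}(C_2)$ when $\nu=2$. In both cases the numbers $b_k=\dim V_k/V_{k-1}$ satisfy
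\begin{equation}\label{E:bk}
\sum_k b_kq^k=(1+2q)(1+3q)\cdots(1+(\ell-2)q).
\end{equation}
Let $U_j\subset H_c^*(C_\nu)$ be the annihilator of $V_{d-1-j}$ under the Poincar\'e pairing. Viewing the cohomology of $\M_\ell(S^\nu)$ as the $\Or(\nu-1)$-invariant part of that of $C_\nu$, set
$$\Phi_s=V_{2s}\cap H^*(\M_\ell(S^\nu))\qquad\text{or}\qquad \Phi_s=U_{2s}\cap H_c^*(\M_\ell(S^\nu)),$$
according to the kind of supports being used. For a finite set $S$ of positive integers, $\|S\|$ denotes the sum of its elements. We write $A\langle q\rangle$ for a graded vector space $A$ with degrees raised by $q$.

\begin{thm}\label{T:main}
Let $n\ge3$, and let $h$ stand for either $H^*$ or $H_c^*$. Then the subspaces $\Phi_s\subset h(\M_\ell(S^\nu))$ are $\Sigma_\ell$-stable, and there is an isomorphism of graded $\Sigma_\ell$-modules
$$h(\M_\ell(S^n))\ \cong\ \Phi_0\ \oplus\ \bigoplus_{S}\Big(h(\M_\ell(S^\nu))/\Phi_{\max S}\Big)\big\langle r+4\|S\|\big\rangle,$$
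where $S$ runs over the sets of $r$ positive integers.
\end{thm}

Only finitely many summands are nonzero. The Poincar\'e polynomials of $H^*$ and $H^*_c$ are therefore
$$1+\sum_S\sum_{k}b_k\,t^{\,r+4\|S\|+(\nu-1)k}
\quad\text{and}\quad
t^{d}\Big((\ell-2)!+\sum_S\sum_{k}b_{d-k}\,t^{\,r+4\|S\|+(\nu-1)k}\Big),$$
where $k$ runs over all integers greater than $2\max S$ if $n$ is odd, and over the even ones if $n$ is even. For $\ell=9$ one finds
$$
\begin{array}{c|l|l}
 & H^* & H_c^*\\ \hline
\M_9(S^3) & 1+19837\,t^5+13068\,t^9 & 5040\,t^6+1988\,t^{11}+28\,t^{15}\\
\M_9(S^4) & 1+5104\,t^9+5040\,t^{11}+5040\,t^{15} & 5040\,t^6+295\,t^{15}+t^{17}+t^{21}
\end{array}
$$
The proof also yields the rational homotopy type, and with it the rational homotopy groups.

\begin{thm}\label{T:coformal}
If $n\ge3$, then $\M_\ell(S^n)$ is simply connected and has the rational homotopy type of a wedge of spheres. It is formal and coformal, and $\pi_*(\Omega\M_\ell(S^n))\otimes\Q$ is, $\Sigma_\ell$-equivariantly, the free graded Lie algebra on the desuspension of $\widetilde H_*(\M_\ell(S^n))$.
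\end{thm}

Our second goal concerns the \emph{quartet compactification} $\Mbar_\ell(S^n)$ of \cite{BS}, whose points are stable trees of marked spheres. It comes with a blow-down map
$$b\colon\Mbar_\ell(S^n)\longrightarrow K_{n,\ell-2},$$
where $K_{n,k}$ is the space of positive semidefinite forms on $\R^k$ of trace one and rank at most $n$. The homology of $K_{n,k}$ is known (\cite{KBCL} and \cite[Theorem F]{BS}). Botvinnik and Suciu use $b$ to determine the cohomology of $\Mbar_\ell(S^n)$ as a $\Sigma_{\ell-1}$-module for $n\equiv2,3\pmod4$, where the Leray spectral sequence collapses for parity reasons. They also obtain the Betti numbers for $n\equiv0\pmod4$. For $n\equiv1\pmod 4$ they settle a range of cases, the first open ones being $\ell=2n+4$ for $n\equiv1\pmod8$ and $\ell=4n+6$ for $n\equiv5\pmod 8$. We remove the congruence conditions.

\begin{thm}\label{T:compact}
For all $n\ge2$ and all $\ell$, the Leray spectral sequence of $b$ collapses at the $E_2$ page. As a graded $\Sigma_{\ell-1}$-module, $H_*(\Mbar_\ell(S^n))$ is the space of forests of rooted trees with leaves $1,\dots,\ell-1$ in which each vertex has $a\geq 2$ inputs and is decorated by $\widetilde H_*(K_{n,a-1})$.
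\end{thm}

Here a single leaf counts as a tree. Consequently the generating function of \cite[Theorem H]{BS} is valid for every $n\ge2$. Namely, put
$$G(z,t)=\sum_{a\geq 2}\sum_{q}\dim\widetilde H_q(K_{n,a-1})\,t^q\,\frac{z^a}{a!},$$
and let $u(z,t)$ be the solution of $u=G(z+u,t)$ with no constant term in $z$. Then the Poincar\'e polynomial of $\Mbar_\ell(S^n)$ is the coefficient of $z^{\ell-1}/(\ell-1)!$ in $\exp(z+u)$.

The idea behind Theorem \ref{T:main} is to rebuild the orbit space from the Borel constructions of the fixed sets, which are the configuration spaces of $S^n,S^{n-2},\dots,S^\nu$. Their equivariant cohomology groups are all Rees modules of the single filtration $\Phi$. (For a circle acting on configurations in $\R^3$, this description is due to Moseley \cite{Mos}.) The $E_1$ page of the resulting spectral sequence is then a sum of Koszul complexes, so nearly all of $E_2$ lies in the last column. That column comes from a suspension, which explains Theorem \ref{T:coformal}.

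For Theorem \ref{T:compact} we show that $Rb_*\Q$ splits over the manifold of forms of rank exactly $n$. All classes of positive degree on $K_{n,k}$ can be supported there, and this rules out the differentials leaving the positive columns. The remaining column is handled by a Hopf algebra structure, which we take from \cite{BS}.

We do not determine the cohomology ring of $\Mbar_\ell(S^n)$. It would also be interesting to know whether this space is always formal, which is proved in \cite{BS} for $n=3$ and $\ell\le13$.

In Section \ref{S:tools} we collect the facts we need about group actions and rational homotopy theory. In Section \ref{S:SS} we construct the spectral sequence of an orbit space and give a criterion for its collapse. Theorems \ref{T:main} and \ref{T:coformal} are deduced from it in Section \ref{S:proof}. Theorem \ref{T:compact} is proved in Section \ref{S:compact}, which can be read independently.


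\section{Equivariant cohomology and rational homotopy theory}\label{S:tools}

Except for one increasing union in Section \ref{S:SS}, our spaces are locally compact and semialgebraic, and so are the group actions. They have finite Betti numbers and finitely many orbit types, and singular cohomology agrees with sheaf cohomology. We continue to write $h$ for $H^*$ or $H_c^*$. For a compact Lie group $G$, the Borel theory $h_G$ is defined using compact approximations to $EG$. We will use the following standard results.

\begin{itemize}
\item (Vietoris--Begle.) A proper surjection whose fibers have no reduced cohomology in degrees $\le q$ induces an isomorphism on $h$ in degrees $\le q$.

\item For a closed subgroup $G'\subset G$ we have $h_G(G\times_{G'}Y)=h_{G'}(Y)$. If all isotropy groups are finite, then $h_G(Y)=h(Y/G)$.

\item If $T\subset G$ is a maximal torus with normalizer $\cN$, then $G/\cN$ is $\Q$-acyclic and $h_G(Y)=h_T(Y)^{\cN/T}$.

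\item (Localization, \cite{AP,AB}.) If a torus $T$ acts on $Y$, the kernel and cokernel of $h_T(Y)\to h_T(Y^T)$ are torsion modules over $H^*(BT)$. If $Y$ is an oriented smooth $T$-manifold and $\varepsilon$ is the equivariant Euler class of the normal bundle of $Y^T$, then $\int_Y\alpha=\int_{Y^T}\alpha/\varepsilon$ for every $\alpha\in H^*_{c,T}(Y)$.

\item (Oliver, \cite{Oli}.) The orbit space of a smooth action of a compact Lie group on a $\Q$-acyclic compact manifold is $\Q$-acyclic.
\end{itemize}

The next two lemmas are well known consequences.

\begin{lemma}\label{L:normalizer}
The map $Y/\cN\to Y/G$ induces an isomorphism on $h$.
\end{lemma}

\begin{proof}
It is proper, and its fiber over the orbit of $y$ is $G_y\backslash G/\cN$. This fiber is $\Q$-acyclic by Oliver's theorem.
\end{proof}

\begin{lemma}\label{L:duality}
Let a torus $T$ act smoothly on an oriented manifold $Y$, and put $\Q[t]=H^*(BT)$. Suppose that $H_T^*(Y)\to H^*(Y)$ is onto, and that the normal bundle of $Y^T$ is the product of $Y^T$ with a complex representation with Euler class $\varepsilon\in\Q[t]$. Then restriction to $Y^T$ is injective on $H_T^*(Y)$ and on $H_{c,T}^*(Y)$. The image of $H^*_{c,T}(Y)$ consists of those $\alpha\in H_c^*(Y^T)\otimes\Q[t]$ for which
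$$\int_{Y^T}\alpha\beta\in\varepsilon\,\Q[t]\qquad\text{for all $\beta$ in the image of $H_T^*(Y)$.}$$
\end{lemma}

\begin{proof}
By Leray--Hirsch, $H_T^*(Y)$ is free over $\Q[t]$, so localization gives $\dim H^*(Y)=\dim H^*(Y^T)$. By Poincar\'e duality the same equality holds with compact supports. The spectral sequence $H_c^*(Y)\otimes\Q[t]\Rightarrow H^*_{c,T}(Y)$ must then collapse, since a first nonzero differential would lower the rank. So both modules are free, and both restrictions are injective.

The integration pairing $H^*_{c,T}(Y)\otimes H_T^*(Y)\to\Q[t]$ reduces modulo the augmentation ideal to the Poincar\'e pairing. Hence it is perfect. The integration formula shows that every class in the image satisfies the stated condition. Conversely, if $\alpha$ satisfies it, then $\beta\mapsto\varepsilon^{-1}\int_{Y^T}\alpha\beta$ is given by pairing with some $\tilde\alpha\in H^*_{c,T}(Y)$. The difference $\alpha-\tilde\alpha|_{Y^T}$ annihilates a submodule of full rank in $H_T^*(Y^T)$, so it is zero.
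\end{proof}

Recall that a simply connected space is \emph{formal} if its algebra of polynomial forms $A_{PL}$ is weakly equivalent to its cohomology algebra. It is \emph{coformal} if its Quillen model is weakly equivalent to its rational homotopy Lie algebra. A formal space with Koszul cohomology is coformal \cite{Ber}. We need only the simplest case of this.

\begin{lemma}\label{L:wedge}
Let $M$ be simply connected of finite type, and let $M\leftarrow Z\to Z''$ be maps with $Z''$ a suspension. Suppose that the first map is an isomorphism in cohomology and that $H^*(Z'')\to H^*(Z)$ is onto. Then $M$ has the rational homotopy type of a wedge of spheres. It is formal and coformal, and its homotopy Lie algebra is free on the desuspension of $\widetilde H_*(M)$.
\end{lemma}

\begin{proof}
A suspension is formal, and products of its classes of positive degree vanish \cite[Proposition 13.9]{FHT}. Choose a graded subspace $V\subset\widetilde H^*(Z'')$ mapping isomorphically onto $\widetilde H^*(Z)$. Then $\Q\oplus V$ is a subalgebra of $H^*(Z'')$, and
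$$\Q\oplus V\longrightarrow H^*(Z'')\simeq A_{PL}(Z'')\longrightarrow A_{PL}(Z)\stackrel{\simeq}{\longleftarrow}A_{PL}(M)$$
is a morphism in the homotopy category of commutative differential graded algebras. It induces an isomorphism in cohomology. Thus $\Q\oplus V$, with zero differential and zero product on $V$, is a model of $M$. It is also a model of a wedge of spheres. The Quillen construction on the dual coalgebra is a free Lie algebra with zero differential, which gives the remaining claims \cite[\S22 and Theorem 24.5]{FHT}.
\end{proof}


\section{Spectral sequences associated to orthogonal actions}\label{S:SS}

For a subspace $E\subset\R^N$, let $\Or(E)\subset\Or(N)$ be the subgroup that fixes $E^\perp$ pointwise. We let $\Or(2k)$ act on the last $2k$ coordinates and $\Or(N-2k)$ on the others.

\begin{defin}
An $\Or(N)$-space $Y$ is \emph{multiaxial} if every isotropy group has the form $\Or(E)$. For $0\le 2k\le N$, we denote by $Y_{[k]}$ the fixed set of $\Or(2k)$. It is an $\Or(N-2k)$-space.
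\end{defin}

Let $P=H^*(B\Or(2))=\Q[p]$, where $p$ has degree $4$, and let $P_s=p^s\,\Q[p]$. Restricting to the subspace $Y_{[k+1]}$ and to the subgroup $\Or(N-2k-2)\times\Or(2)$ gives a map
$$\rho\colon h_{\Or(N-2k)}(Y_{[k]})\longrightarrow h_{\Or(N-2k-2)}(Y_{[k+1]})\otimes P,\qquad \rho(\alpha)=\sum_{s\ge0}\rho_s(\alpha)\otimes p^s.$$

\begin{prop}\label{P:SS}
For a multiaxial $\Or(N)$-space $Y$ there is a spectral sequence
$$E_1^{k,*}=h_{\Or(N-2k)}(Y_{[k]})\otimes\Lambda^kP_1\ \Longrightarrow\ h(Y/\Or(N)),\qquad 0\le 2k\le N,$$
natural for equivariant homeomorphisms, in which $E_1^{k,q}$ has total degree $k+q$. Up to a nonzero scalar in each bidegree,
$$d_1(\alpha\otimes w)=\sum_{s\ge1}\rho_s(\alpha)\otimes (p^s\wedge w).$$
\end{prop}

\begin{proof}
Let $R=\lfloor N/2\rfloor$, and write $\R^N=\R^{N-2R}\oplus\Pi_1\oplus\dots\oplus\Pi_R$ with each $\Pi_i$ a coordinate plane. The maximal torus $T=\prod_i\SO(\Pi_i)$ has normalizer $\cN=\Or(N-2R)\times(\Or(2)\wr\Sigma_R)$. For $J\subset\{1,\dots,R\}$, put $T_J=\prod_{i\in J}\SO(\Pi_i)$ and let $Y^J$ be its fixed set.

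A point with isotropy group $\Or(E)$ has isotropy group $T_J$ in $T$, where $J=\{i:\Pi_i\subset E\}$. It follows that $Y^J$ is also the fixed set of $\Or(\bigoplus_{i\in J}\Pi_i)$.

Fix a large integer $L$, and let $D_i$ and $S_i$ be the unit disc and the unit sphere of $\Pi_i\otimes\R^L$. The closed subspace
$$\widetilde Z=\Big\{(y,v)\in Y\times\prod_iD_i\ :\ \text{for each $i$, either $v_i\in S_i$ or $y\in Y^{\{i\}}$}\Big\}$$
is $\cN$-invariant. Put $Z'=\widetilde Z/T$ and $Z=\widetilde Z/\cN$. The projection $Z'\to Y/T$ is proper, and its fiber over an orbit with isotropy group $T_J$ is
$$\prod_{i\in J}D_i/\SO(2)\times\prod_{i\notin J}S_i.$$
Each $D_i/\SO(2)$ is the cone on $\C P^{L-1}$, so this fiber is $(2L-2)$-connected. Taking invariants under the finite group $\cN/T$ and applying Lemma \ref{L:normalizer}, we see that $Z\to Y/\Or(N)$ is an isomorphism on $h$ in degrees $\le 2L-2$. All groups below stabilize in each degree as $L$ grows, and we work with their stable values.

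Let $Z'_k\subset Z'$ and $Z_k\subset Z$ be the closed subspaces on which $|v_i|<1$ for at most $k$ indices $i$. Then $Z'_k$ is obtained from $Z'_{k-1}$ by attaching, for each $J$ with $|J|=k$, the space
\begin{equation}\label{E:cell}
Z'_J=\Big(Y^J\times\prod_{i\notin J}S_i\Big)\Big/T_{J^c}\ \times\ \prod_{i\in J}D_i/\SO(2)
\end{equation}
along the locus where $v_i\in S_i$ for some $i\in J$. By excision and the K\"unneth formula,
$$h(Z'_k,Z'_{k-1})=\bigoplus_{|J|=k}h_{T_{J^c}}(Y^J)\otimes\bigotimes_{i\in J}\big(t_i\Q[t_i]\big)\langle1\rangle,\qquad \deg t_i=2.$$
For $i\notin J$, the face $v_i\in S_i$ of $Z'_{J\cup\{i\}}$ maps to $Z'_J$ through the inclusion $Y^{J\cup\{i\}}\subset Y^J$. So the component of the first differential from $J$ to $J\cup\{i\}$ is, up to sign, the restriction
$$h_{T_{J^c}}(Y^J)\longrightarrow h_{T_{J^c\setminus\{i\}}}(Y^{J\cup\{i\}})\otimes\Q[t_i]$$
followed by the connecting map of the cone, which drops the constant term in $t_i$.

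The spectral sequence of the filtration $\{Z_k\}$ is the $\cN/T$-invariant part of that of $\{Z'_k\}$. The group $\cN/T$ permutes the sets $J$ of size $k$ transitively. When $J$ consists of the last $k$ indices, $Y^J=Y_{[k]}$, and the stabilizer of $J$ is the product of the Weyl group of $\Or(N-2k)$ with $\{\pm1\}\wr\Sigma_k$. The second factor acts trivially on $Y^J$. It changes the signs of the $t_i$ for $i\in J$, and it permutes $k$ tensor factors concentrated in odd degrees. Setting $p=t^2$, the invariants are therefore $h_{\Or(N-2k)}(Y_{[k]})\otimes\Lambda^kP_1$. On invariants, summing the components of the differential over the $k+1$ faces antisymmetrizes the last $k+1$ variables. This gives the formula for $d_1$.
\end{proof}

We now give a criterion for the collapse of this spectral sequence. We regard $\Sym^a(P_s)$ as the space of symmetric tensors in $P_s^{\otimes a}\subset P^{\otimes a}$.

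\begin{thm}\label{T:criterion}
Let $Y$ be a multiaxial $\Or(N)$-space, let $1\le r\le N/2$, and put $A=h_{\Or(N-2r)}(Y_{[r]})$. Let $\Phi_0\subset\Phi_1\subset\cdots$ be graded subspaces of $A$, equal to $A$ from some index on. Suppose that
\begin{enumerate}
\item $Y_{[k]}$ is empty for $k>r$;
\item for $1\le a\le r$, the iterated restriction $h_{\Or(N-2r+2a)}(Y_{[r-a]})\to A\otimes P^{\otimes a}$ is injective with image $\sum_{s}\Phi_s\otimes\Sym^a(P_s)$;
\item $\Phi_0$ is concentrated in the lowest degree in which $A$ is nonzero.
\end{enumerate}
Then the spectral sequence of Proposition \ref{P:SS} collapses at the $E_2$ page, and its only nonzero columns are
$$E_2^{0,*}=\Phi_0,\qquad E_2^{r,*}=\bigoplus_{|S|=r}(A/\Phi_{\max S})\big\langle4\|S\|\big\rangle.$$
The subspaces $\Phi_s$ and these identifications are preserved by the equivariant self-homeomorphisms of $Y$.

If moreover $h=H^*$, $\Phi_0=\Q\cdot1$, and $Y/\Or(N)$ is simply connected, then the conclusions of Lemma \ref{L:wedge} hold for $Y/\Or(N)$.
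\end{thm}

\begin{proof}
Choose a graded splitting $A=\bigoplus_sA_s$ with $\Phi_s=\bigoplus_{j\le s}A_j$. Since the spaces $P_s$ decrease with $s$, the image in (2) is $\bigoplus_sA_s\otimes\Sym^a(P_s)$. The map $\rho$ becomes the inclusion $\Sym^a(P_s)\subset\Sym^{a-1}(P_s)\otimes P_s$. Hence
$$E_1^{k,*}=\bigoplus_sA_s\otimes\Sym^{r-k}(P_s)\otimes\Lambda^kP_1 .$$
Up to nonzero scalars, $d_1$ is the Koszul differential of the map $f_s\colon P_s\to P_1$ that drops the constant term. In other words, the $s$-th summand is $A_s$ tensored with the $r$-th graded symmetric power of the two-term complex $f_s$. Over $\Q$ symmetric powers commute with cohomology, so
$$E_2^{k,*}=\bigoplus_sA_s\otimes\Sym^{r-k}(\ker f_s)\otimes\Lambda^k(\operatorname{coker}f_s).$$
The map $f_0$ is onto with kernel $\Q$. For $s\ge1$ the map $f_s$ is injective, and its cokernel has basis $p,\dots,p^{s-1}$. So only the columns $0$ and $r$ survive.

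More precisely, the kernel of $d_1$ in column $0$ is $\Phi_0\otimes1^{\otimes r}$. The image of $d_1$ in $E_1^{r,*}=A\otimes\Lambda^rP_1$ is
$$\bigoplus_{S=\{s_1<\dots<s_r\}}\Phi_{s_r}\otimes (p^{s_1}\wedge\dots\wedge p^{s_r}).$$
Neither description involves the splitting. By (2) with $a=1$, an element $x$ lies in $\Phi_s$ exactly when $x\otimes p^s$ lies in the image of $\rho$. This proves the formulas for $E_2$ and their naturality.

If $\Phi_0$ has degree $q$, then by (3) the column $r$ lies in total degrees at least $q+5$. So there are no further differentials.

For the last statement, let $Z$ now denote the union over all $L$ of the spaces built in the proof of Proposition \ref{P:SS}. Then $Z\to Y/\Or(N)$ is an isomorphism in cohomology, and $Z=Z_r$ by (1). All classes of positive degree lie in column $r$, so $H^*(Z/Z_{r-1})\to H^*(Z)$ is onto.

By \eqref{E:cell}, the quotient $Z/Z_{r-1}$ has the form $B_+\wedge Q$. Here $Q$ is obtained from the product of the last $r$ discs $D_i$ by collapsing its boundary and dividing by $\Or(2)\wr\Sigma_r$. That product is equivariantly the cone on its boundary, so $Q$ is an unreduced suspension. Thus $Z/Z_{r-1}$ is homotopy equivalent to a suspension, and Lemma \ref{L:wedge} applies.
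\end{proof}


\section{Proof of Theorems \ref{T:main} and \ref{T:coformal}}\label{S:proof}

The presentation \eqref{E:slice} is convenient for computing, but it hides the action of $\Sigma_\ell$. We first induce it up to a larger orthogonal group, where this action becomes visible.

Let $Y_n\subset\Conf_\ell(S^n)$ consist of the configurations whose last three points form an equilateral triangle on a great circle. The group $\Or(n+1)$ acts transitively on such ordered triangles. Fix one in the plane of the first two coordinates, so that its stabilizer is the group $\Or(n-1)$ of the last $n-1$ coordinates. An $\Or(n-1)$-equivariant conformal identification $S^n=\R^n\cup\{\infty\}$ sends this triangle to $0,e_1,\infty$. Hence
\begin{equation}\label{E:induced}
Y_n=\Or(n+1)\times_{\Or(n-1)}C_n,\qquad Y_n/\Or(n+1)=\M_\ell(S^n).
\end{equation}

\begin{lemma}\label{L:symmetry}
The action of $\Sigma_\ell$ on $\M_\ell(S^n)$ lifts to an action on $Y_n$ commuting with $\Or(n+1)$.
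\end{lemma}

\begin{proof}
The M\"obius group is the isometry group of hyperbolic space $\mathbb H^{n+1}$, and $\Or(n+1)$ is the stabilizer of a point $x_0$. Three distinct points of $S^n$ span an ideal triangle, which has a center in $\mathbb H^{n+1}$. For a configuration $y$, let $\beta'(y)$ be the center determined by its last three points. Let $\beta(y)$ be the sum of the centers of all its triples, normalized to lie in the hyperboloid model. Both maps are M\"obius equivariant, $\beta$ is $\Sigma_\ell$-invariant, and $Y_n=\beta'^{-1}(x_0)$.

Let $\tau_x$ be the hyperbolic translation along the geodesic from $x_0$ to $x$ that takes $x_0$ to $x$. We have $g\tau_xg^{-1}=\tau_{gx}$ for $g\in\Or(n+1)$, and $\tau_x^{-1}=\tau_{x'}$ for $x'=\tau_x^{-1}(x_0)$. It follows that
$$y\longmapsto\tau_{\beta(y)}^{-1}\,y\qquad\text{and}\qquad y\longmapsto\tau_{\beta'(y)}^{-1}\,y$$
are inverse $\Or(n+1)$-equivariant homeomorphisms between $Y_n$ and $\beta^{-1}(x_0)$. They preserve M\"obius orbits. Since $\Sigma_\ell$ acts on $\beta^{-1}(x_0)$ by relabeling, we can transport this action to $Y_n$.
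\end{proof}

Next we compute the equivariant cohomology of the fixed sets. Let $a\ge1$ and $m=\nu+2a$, and write $\R^m=\R^\nu\oplus\C^a$. The torus $T=(S^1)^a$ is maximal in $\Or(m-1)$, and its fixed set in $C_m$ is $C_\nu$. Put $\Q[t]=\Q[t_1,\dots,t_a]$ and $e=t_1\cdots t_a$.

\begin{prop}\label{P:rees}
Restriction to $C_\nu$ induces isomorphisms
$$H_T^*(C_m)\cong\sum_kV_k\otimes e^k\,\Q[t],\qquad H_{c,T}^*(C_m)\cong\sum_jU_j\otimes e^j\,\Q[t].$$
\end{prop}

\begin{proof}
Forgetting the points one at a time exhibits $C_m$ as an iterated bundle whose fibers are homotopy equivalent to wedges of $2,3,\dots,\ell-2$ spheres of dimension $m-1$. The cohomology of each fiber is generated by pullbacks of the generator of $H^{m-1}(S^{m-1})$ under the maps $g_{ij}$. By Leray--Hirsch these pullbacks generate $H^*(C_m)$, and its Poincar\'e polynomial is the right side of \eqref{E:bk} with $q$ of degree $m-1$.

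The fixed set of $T$ in $S^{m-1}$ is $S^{\nu-1}$, with normal bundle $\C^a$. Let $\theta\in H_T^{m-1}(S^{m-1})$ be the Gysin pushforward of $\omega$. It restricts to $e\,\omega$ on the fixed set. Its integral equals that of $\omega$, which is nonzero (for $\nu=1$ the two points of $S^0$ have opposite orientations). So $\theta$ lifts a generator of $H^{m-1}(S^{m-1})$.

Thus $H_T^*(C_m)\to H^*(C_m)$ is onto, and the classes $g_{ij}^*\theta$ generate $H_T^*(C_m)$ as a $\Q[t]$-algebra. The normal bundle of $C_\nu$ in $C_m$ is $(\C^a)^d$, so Lemma \ref{L:duality} applies with $\varepsilon=e^d$. In particular restriction is injective. Its image is the $\Q[t]$-algebra generated by the classes $e\,g_{ij}^*\omega$, which is the first formula. Comparing the degrees of free generators on the two sides also proves \eqref{E:bk}, and in particular $V_d=H^*(C_\nu)$.

Choose a graded splitting $H^*(C_\nu)=\bigoplus_{k=0}^dV^{(k)}$ of the filtration $V$. Let $H_c^*(C_\nu)=\bigoplus_{j=0}^dU^{(j)}$ be the dual splitting, indexed so that $U^{(j)}$ is dual to $V^{(d-j)}$. Then $U_j=\bigoplus_{i\le j}U^{(i)}$. By Lemma \ref{L:duality} and the first formula, a class lies in the image of $H^*_{c,T}(C_m)$ exactly when, for each $j$, its component in $U^{(j)}\otimes\Q[t]$ becomes divisible by $e^d$ after multiplication by $e^{d-j}$. This is the second formula.
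\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:coformal}]
We check the hypotheses of Theorem \ref{T:criterion} for $Y=Y_n$ and $N=n+1$.

The isotropy group of a configuration is $\Or(E)$, where $E$ is the orthogonal complement of its linear span. So $Y_n$ is multiaxial. Its fixed set $Y_{[k]}$ is $Y_{n-2k}$ for $k\le r$. It is empty for $k>r$, since a configuration spans at least a plane. This proves (1).

The isotropy groups of $Y_{[r]}=Y_\nu$ in $\Or(\nu+1)$ are finite, so $A=h(\M_\ell(S^\nu))$. The action of Lemma \ref{L:symmetry} induces the usual action on $A$, because $\M_\ell(S^\nu)$ is a subspace of $\M_\ell(S^n)$.

By \eqref{E:induced} we have $h_{\Or(m+1)}(Y_m)=h_{\Or(m-1)}(C_m)$ for $m=\nu+2a$, compatibly with the restriction maps. This group is the invariant part of $h_T(C_m)$ under the Weyl group $\Or(\nu-1)\times(\{\pm1\}\wr\Sigma_a)$. On $h_T(C_\nu)=h(C_\nu)\otimes\Q[t]$, the first factor acts only on $h(C_\nu)$ and the second only on $\Q[t]$. The invariants are $A\otimes\Sym^a(P)$, where $p$ in the $i$-th tensor factor is $t_i^2$.

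By Proposition \ref{P:rees}, an invariant element
$$\sum x_{s_1,\dots,s_a}\otimes t_1^{2s_1}\cdots t_a^{2s_a}$$
comes from $h_T(C_m)$ exactly when each coefficient $x_{s_1,\dots,s_a}$ lies in $V_{2s}$ (respectively $U_{2s}$) for $s=\min(s_1,\dots,s_a)$. Since the coefficients lie in $A$, this says that $x_{s_1,\dots,s_a}\in\Phi_s$. Restriction is injective, so the preimage is again invariant. This proves (2).

For $h=H^*$ the space $\Phi_0$ consists of the constants. For $h=H_c^*$ it is concentrated in degree $d$ and is dual to $V_d/V_{d-1}$, while $H_c^q(C_\nu)=0$ for $q<d$. This proves (3).

Theorem \ref{T:criterion} now gives the $E_\infty$ page together with its $\Sigma_\ell$-action. Rational representations of $\Sigma_\ell$ are semisimple, so Theorem \ref{T:main} follows.

For $n\ge3$ the space $C_n$ is the complement of finitely many affine subspaces of codimension at least three, so it is simply connected. If a compact Lie group acts on a path connected space and some orbit is connected, then the orbit map is onto on fundamental groups \cite[Corollary II.6.3]{Bre}. Since $\Or(n-1)$ has fixed points in $C_n$, the space $\M_\ell(S^n)$ is simply connected.

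The last part of Theorem \ref{T:criterion} now proves Theorem \ref{T:coformal}, except for equivariance. For that, choose a $\Sigma_\ell$-stable complement to the commutators in the homotopy Lie algebra. It generates freely, and the Hurewicz map identifies it with the desuspension of $\widetilde H_*(\M_\ell(S^n))$.
\end{proof}


\section{Proof of Theorem \ref{T:compact}}\label{S:compact}

Fix $n\ge2$. For a finite set $I$, let $X(I)$ be the quartet compactification with labels $I\sqcup\{o\}$. By convention it is a point if $|I|\le2$. For $|I|\ge2$, let $K(I)$ be the space of nonconstant maps $I\to\R^n$ modulo translations, dilations and $\Or(n)$. Taking Gram forms identifies $K(I)$ with $K_{n,|I|-1}$.

Call a partition of $I$ \emph{proper} if it has at least two blocks. For a proper partition $\mu$, the maps that are constant on its blocks form a closed subspace $K_\mu\subset K(I)$, which is a copy of $K(\mu)$. We use the following facts from \cite[Theorem D and \S1.7]{BS}.

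\begin{itemize}
\item $X(I)$ is a compact semialgebraic set containing the open moduli space as a dense subset. In particular it is connected. Its points are the stable trees of marked $n$-spheres, each sphere taken modulo its own M\"obius group.

\item Grafting trees defines closed embeddings $X(\mu)\times\prod_{B\in\mu}X(B)\to X(I)$, which make $X$ an operad. Forgetting labels and stabilizing defines continuous maps $f_B\colon X(I)\to X(B)$ for $B\subset I$.

\item The continuous map $b\colon X(I)\to K(I)$ records the sphere that carries $o$. The label $o$ is placed at infinity, and every other label is placed at the special point leading to it. Over a map whose level sets form the partition $\lambda$, the fiber of $b$ is $\prod_{B\in\lambda}X(B)$.
\end{itemize}

Let $W\subset K(I)$ be the open set of maps whose image affinely spans $\R^n$. The group $\Or(n)$ acts freely on such configurations, so $W$ is a manifold, possibly empty or non-orientable. The intersection $W_\mu=W\cap K_\mu$ is the corresponding open set of $K(\mu)$. The two lemmas below explain its role.

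\begin{lemma}\label{L:support}
The map $H_c^p(W)\to H^p(K(I))$ is onto for $p>0$.
\end{lemma}

\begin{proof}
The complement of $W$ consists of the forms of rank less than $n$. Fix a form $q_0\in K(I)$ of rank one. The homotopy $q\mapsto(1-t)q+tq_0$ contracts this complement inside $K(I)$. So every class of positive degree restricts to zero on it, as was also shown in \cite[Theorem F]{BS}.
\end{proof}

\begin{lemma}\label{L:retraction}
Over $W$, the unit $\Q\to Rb_*\Q$ has a left inverse in the derived category of sheaves.
\end{lemma}

\begin{proof}
We may assume that $W$ is nonempty. Its dimension is $D=n(|I|-1)-1-\binom n2$. Put $X_W=b^{-1}(W)$. The map $b$ is a homeomorphism over the dense open set $W^\circ\subset W$ of injective maps.

We claim that $X_W\setminus W^\circ$ has dimension at most $D-2$. Every $\Or(n)$-orbit of a nonzero configuration has dimension at least $n-1$. For $|B|\ge2$ this gives
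$$\dim X(B)\le n(|B|-1)-1-(n-1)=n(|B|-1)-n .$$
The stratum of $W$ with level sets $\lambda$, when nonempty, has dimension $D-n\sum_{B\in\lambda}(|B|-1)$. If some block of $\lambda$ has more than one element, its preimage therefore has dimension at most $D-n\le D-2$.

Let $\mathfrak o$ be the orientation sheaf of $W$. By the claim and the long exact sequence in Borel--Moore homology, the fundamental class of $W^\circ$ extends to a class in $H_D^{BM}(X_W;b^*\mathfrak o)$. The dualizing complex of $X_W$ is $b^!\mathfrak o[D]$, so this class is a morphism $b^*\mathfrak o\to b^!\mathfrak o$. Since $b$ is proper, its adjoint is a morphism $Rb_*b^*\mathfrak o\to\mathfrak o$ \cite[Chapter III]{KS}. Tensoring with $\mathfrak o$ gives $Rb_*\Q\to\Q$.

The composite of this morphism with the unit is multiplication by a locally constant function on $W$. That function equals $1$ on $W^\circ$, hence everywhere.
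\end{proof}

The homology of $X$ has a product and a coproduct. Grafting two trees onto a sphere with three special points gives $X(B)\times X(B')\to X(B\sqcup B')$, with the point $X(\emptyset)$ acting as a unit. This product is commutative, and it is homotopy associative because the spaces $X(I)$ are connected. The maps $(f_B,f_{B'})\colon X(B\sqcup B')\to X(B)\times X(B')$ give a coassociative and cocommutative coproduct. Forgetting labels commutes with the product. Hence $I\mapsto H_*(X(I))$ is a connected, commutative and cocommutative twisted Hopf algebra, that is, a Hopf monoid in graded species.

By the twisted Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems \cite{Sto}, such an algebra is free commutative. So if $Q(B)$ denotes the indecomposables in $H_*(X(B))$, then the decomposable part of $H_*(X(I))$ has dimension
\begin{equation}\label{E:free}
\sum_{\mu\text{ proper}}\ \prod_{B\in\mu}\dim Q(B).
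\end{equation}

Let $\cT$ be the free operad on the collection $\widetilde H_*(K(I))$, $|I|\ge2$. For a partition $\mu$, write $\cT[\mu]=\bigotimes_{B\in\mu}\cT(B)$. Then $\cT(I)=\Q$ if $|I|=1$, and
$$\cT(I)=\bigoplus_{\mu\text{ proper}}\widetilde H_*(K(\mu))\otimes\cT[\mu]\qquad\text{if }|I|\ge2.$$
For $|I|\geq 2$, the space of decorated forests in Theorem \ref{T:compact} is
\begin{equation}\label{E:forests}
\mathcal F(I)=\bigoplus_{\text{all }\mu}\cT[\mu]=\bigoplus_{\mu\text{ proper}}H_*(K(\mu))\otimes\cT[\mu].
\end{equation}
We put $\mathcal F(I)=\Q$ if $|I|=1$. Suppose that $b_*$ is onto for all label sets of size at most $|I|$, and choose sections $\gamma\mapsto\tilde\gamma$ of $b_*$ that are equivariant for bijections of label sets. Operad composition then defines an equivariant map
$$\Theta_I\colon\mathcal F(I)\longrightarrow H_*(X(I)),\qquad\gamma\otimes\tau\longmapsto\tilde\gamma\circ\tau.$$
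Here $\gamma\in H_*(K(\mu))$, and $\tau\in\cT[\mu]$ is sent recursively to a class in $H_*(\prod_{B\in\mu}X(B))$. When $\gamma$ is the class of a point, $\tilde\gamma\circ\tau$ is the product of the trees that make up $\tau$.

\begin{proof}[Proof of Theorem \ref{T:compact}]
We prove by induction on $|I|$ that the Leray spectral sequence of $b$ collapses at $E_2$, that $b_*$ is onto, and that $\Theta_I$ is an isomorphism. There is nothing to prove for $|I|\le2$. Assume the statements for all smaller sets. Below, $\mu$ always denotes a proper partition of $I$.

\smallskip
\emph{Step 1: the $E_2$ page.} Write $b_\mu\colon X(\mu)\to K_\mu\subset K(I)$ for the blow-down. On $X(\mu)\times\prod_{B\in\mu}X(B)\subset X(I)$, the map $b$ is $b_\mu$ applied to the first factor. Restricting to this subspace and evaluating on $\cT[\mu]$ gives a morphism
$$\varphi_\mu\colon Rb_*\Q\longrightarrow Rb_{\mu*}\Q\otimes\cT[\mu]^\vee,$$
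where $\vee$ denotes the graded dual. The fibers of $b_\mu$ are connected, so $R^0b_{\mu*}\Q=\Q_{K_\mu}$. Passing to cohomology sheaves and keeping the components involving $R^0b_{\mu*}\Q$, we obtain
$$\psi\colon R^qb_*\Q\longrightarrow\bigoplus_\mu\Q_{K_\mu}\otimes\cT[\mu]_q^\vee.$$

Consider a point with level sets $\lambda$. It lies in $K_\mu$ exactly when $\mu$ refines $\lambda$. By proper base change, the dual of $\psi$ on its stalk is
$$\bigotimes_{B\in\lambda}\Theta_B\colon\ \bigotimes_{B\in\lambda}\mathcal F(B)=\bigoplus_{\mu\text{ refining }\lambda}\cT[\mu]\ \longrightarrow\ H_*\Big(\prod_{B\in\lambda}X(B)\Big).$$
This is an isomorphism by induction, since $\lambda$ is proper. So $\psi$ is an isomorphism of sheaves, and
\begin{equation}\label{E:E2}
E_2^{p,q}=\bigoplus_\mu H^p(K_\mu)\otimes\cT[\mu]_q^\vee .
\end{equation}

\smallskip
\emph{Step 2: the columns $p>0$.} Over $W$, compose each $\varphi_\mu$ with the retraction that Lemma \ref{L:retraction} provides for $b_\mu$. This gives a morphism
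$$Rb_*\Q|_W\longrightarrow\bigoplus_\mu\Q_{W_\mu}\otimes\cT[\mu]^\vee$$
which induces $\psi|_W$ on cohomology sheaves. It is therefore an isomorphism, and $Rb_*\Q|_W$ is a direct sum of shifted sheaves. So the compactly supported Leray spectral sequence of $b^{-1}(W)\to W$ collapses at $E_2$.

Extension by zero maps that spectral sequence to the Leray spectral sequence of $b$. On $E_2$ this map is induced by the maps $H_c^p(W_\mu)\to H^p(K_\mu)$, which are onto for $p>0$ by Lemma \ref{L:support}. Hence every element of $E_2^{p,q}$ with $p>0$ is a permanent cycle.

\smallskip
\emph{Step 3: the column $p=0$.} Under \eqref{E:E2}, the edge map $H^*(X(I))\to E_2^{0,*}$ is dual to the multiplication map
$$\bigoplus_\mu\cT[\mu]\longrightarrow H_*(X(I)).$$
By induction, the image of this map is the whole decomposable part, and $Q(B)\cong\cT(B)$ for all nonempty proper subsets $B\subset I$. By \eqref{E:free}, the source and the image have the same dimension. So multiplication is injective and the edge map is onto. Thus $E_2^{0,*}$ also consists of permanent cycles.

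\smallskip
Steps 2 and 3 show that the spectral sequence collapses at $E_2$. In particular $b^*$ is injective. So $b_*$ is onto, and we choose an equivariant section of it, which defines $\Theta_I$. By \eqref{E:forests} and \eqref{E:E2}, the source and target of $\Theta_I$ have the same dimension.

\smallskip
\emph{Step 4: $\Theta_I$ is onto.} Let $\alpha\in H^*(X(I))$ be nonzero and homogeneous, with leading term in $E_\infty^{p,q}=E_2^{p,q}$. Choose $\mu$ and $\tau\in\cT[\mu]_q$ so that the corresponding component $\alpha'\in H^p(K_\mu)$ of this leading term is nonzero. Evaluating $\varphi_\mu$ on $\tau$ gives a morphism $Rb_*\Q\to Rb_{\mu*}\Q[-q]$.

The class $\alpha$ comes from the hypercohomology of the truncation of $Rb_*\Q$ in degrees $\le q$. The same truncation of the target is $\Q_{K_\mu}[-q]$. So the image of $\alpha$ in $H^p(X(\mu))$ is $b_\mu^*\alpha'$, and for all $\gamma\in H_p(K_\mu)$ we have
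$$\langle\alpha,\tilde\gamma\circ\tau\rangle=\pm\langle b_\mu^*\alpha',\tilde\gamma\rangle=\pm\langle\alpha',\gamma\rangle .$$
This is nonzero for some $\gamma$. Thus no nonzero class annihilates the image of $\Theta_I$. So $\Theta_I$ is onto, and by the dimension count it is an isomorphism. This completes the induction, and the theorem is the case $I=\{1,\dots,\ell-1\}$.
\end{proof}

\end{document}
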